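\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\db}{\overline\partial}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Compactness on Domains of Finite Type]{Compact Operators on Bergman Spaces of Domains of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

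\begin{abstract}
We show that the Berezin transform does not detect compactness on pseudoconvex domains of finite type. On $\{|z_1^3-z_2^3|^2+|z_1z_2|^4+|z_3|^2<1\}$ there is a noncompact product of two Toeplitz operators with bounded symbols whose Berezin transform vanishes at the boundary. A substitute holds on every bounded domain defined by sums of squares of holomorphic polynomials: $S$ is compact exactly when it lies in the Toeplitz algebra and $\|Sk_z\|\to0$. The substitute, in turn, fails on a pseudoconvex domain in $\C^7$ with smooth real algebraic boundary.
\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Let $\Omega\subset\C^n$ be a bounded domain and let $dv$ be Lebesgue measure. The Bergman space $A^2=A^2(\Omega)$ consists of the holomorphic functions in $L^2(\Omega,dv)$. We write $P$ for the orthogonal projection onto $A^2$ and $M_a$ for multiplication by $a$. The Toeplitz operators
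$$
T_a:=PM_a|_{A^2},\qquad a\in L^\infty(\Omega),
$$
generate a norm closed algebra $\TT$, the Toeplitz algebra. If $K_z$ is the reproducing kernel and $k_z:=K_z/\norm{K_z}$, then a bounded operator $S$ on $A^2$ has Berezin transform
$$
B(S)(z):=\ip{Sk_z}{k_z}.
$$
On all the domains in this paper $k_z\to0$ weakly as $z\to\partial\Omega$. A compact operator therefore satisfies $\norm{Sk_z}\to0$, and in particular $B(S)(z)\to0$. We ask on which domains these conditions single out the compact elements of $\TT$.

Axler and Zheng \cite{AZ} proved that on the disc a finite sum of finite products of Toeplitz operators is compact once its Berezin transform vanishes at the boundary, and Engli\v{s} \cite{E} treated bounded symmetric domains. Su\'arez \cite{Sua} showed on the ball that the criterion is valid on all of $\TT$. His theorem was carried to the polydisc by Mitkovski and Wick \cite{MW}, to bounded symmetric domains by Hagger \cite{Ha}, and to smooth strongly pseudoconvex domains by Wang and Xia \cite{WX}.

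The next class to consider is that of the smooth pseudoconvex domains of finite type. By Diederich and Forn\ae ss \cite{DiF} it contains every bounded pseudoconvex domain with real analytic boundary. On these domains the Axler--Zheng theorem holds for symbols continuous on $\overline\Omega$, by \v{C}u\v{c}kovi\'c and \c{S}ahuto\u{g}lu \cite{CS}; the question of its validity on smooth pseudoconvex domains in general is raised in \cite{DS}. The criterion is known to break down for unbounded symbols, by Looi \cite{Lo}, and for products on certain radially weighted spaces of the disc, by Li and Wang \cite{LW}.

Our first result is that the theorems of Axler--Zheng and Su\'arez do not extend to finite type, even when the boundary is real analytic.

\begin{thm}\label{Main1}
Let $n\geq3$ and
$$
\Omega=\left\{z\in\C^n:|z_1^3-z_2^3|^2+|z_1z_2|^4+|z_3|^2+\cdots+|z_n|^2<1\right\}.
$$
There are real functions $u,v\in L^\infty(\Omega)$ such that $T_uT_v$ is not compact and $B(T_uT_v)(z)\to0$ as $z\to\partial\Omega$.
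\end{thm}

The compact operators on this domain can nevertheless be characterized, by testing $\norm{Sk_z}$ instead of $B(S)(z)$. A statement of this kind is called a reproducing kernel thesis; see \cite{MW2} for spaces with a transitive family of symmetries. We prove it for a class that contains the ball, the polydisc, the bounded polynomial polyhedra and the domain of Theorem \ref{Main1}. No regularity of the boundary is assumed.

\begin{thm}\label{Main2}
Let $F_j:\C^n\to\C^{N_j}$, $1\leq j\leq m$, be holomorphic polynomial maps, and let $\Omega$ be a bounded component of $\{|F_1|<1,\ldots,|F_m|<1\}$. A bounded operator $S$ on $A^2(\Omega)$ is compact if and only if $S\in\TT$ and $\norm{Sk_z}\to0$ as $z\to\partial\Omega$.
\end{thm}

For $S\geq0$ we have $\norm{Sk_z}^2\leq\norm{S}B(S)(z)$, so on these domains the Berezin transform does decide the compactness of positive elements of $\TT$. One might expect that much to be true on every domain of finite type. It is not.

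\begin{thm}\label{Main3}
For every $n\geq7$ there is a smoothly bounded pseudoconvex domain $\Omega\subset\C^n$, with a real polynomial as defining function, and a noncompact positive operator $S\in\TT$ such that $\norm{Sk_z}\to0$ as $z\to\partial\Omega$. One can take $S=(T_{1_E}-\lambda)_+$ for an open set $E\subset\Omega$ and a number $\lambda>0$.
\end{thm}

Both examples are fibered by curves that develop long annuli near the boundary. Holomorphic forms on such curves behave like flows on a graph, a familiar fact about degenerating Riemann surfaces (see \cite{AN}). Logarithmic terms of the kind that these annuli produce were found in Bergman kernels of finite type domains by Herbort \cite{He}. In Theorem \ref{Main1} the Berezin transform sees only one edge of the graph at a time. In Theorem \ref{Main3} we build into the defining function a holonomy around the cycles of the graph, given by rotations with a spectral gap. The operator $S$ is then an analogue of the ghost operators of coarse geometry \cite{HLS,RW}, and the idea of obtaining a ghost from a spectral gap is taken from that subject; see in particular \cite{DN}.

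Section \ref{Prelim} collects some standard tools. Theorem \ref{Main1} is proved in Section \ref{Product}, and Theorem \ref{Main2} is deduced from a formula for the essential norm in Section \ref{Essential}. The domain of Theorem \ref{Main3} is constructed in Section \ref{Domain}, and the operator in Section \ref{Ghost}. Sections \ref{Product}, \ref{Essential} and \ref{Domain}--\ref{Ghost} are independent and have their own notation.

We write $A\lesssim B$ when $A\leq CB$ for a constant $C$, and $A\approx B$ when also $B\lesssim A$. Area measure in the plane is $dA$, and $f\otimes g$ is the operator $h\mapsto\ip{h}{g}f$.

\section{Preliminaries}\label{Prelim}

We use the estimates of H\"ormander \cite{Ho} and of Donnelly and Fefferman \cite{DoF} in the following form, for which see \cite{Bl}.

\begin{lm}\label{Dbar}
Let $\psi$ be plurisubharmonic on a pseudoconvex domain. Let $\alpha$ be a $\db$-closed $(0,1)$-form with $L^2_{\mathrm{loc}}$ coefficients such that $i\overline\alpha\wedge\alpha\leq h\,i\partial\db\psi$, where $h\geq0$ is locally bounded.
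\begin{itemize}
\item[(i)] There is a solution of $\db u=\alpha$ with $\int|u|^2e^{-\psi}\,dv\leq\int he^{-\psi}\,dv$.
\item[(ii)] If $\psi$ is smooth and $i\partial\psi\wedge\db\psi\leq i\partial\db\psi$, there is a solution with $\int|u|^2\,dv\leq4\int h\,dv$.
\end{itemize}
\end{lm}

The \emph{residue} of a holomorphic function on an annulus will mean its Laurent coefficient of index $-1$.

\begin{lm}\label{Annulus}
Let $h$ be holomorphic and square integrable on $\mathcal A=\{r_1<|x|<r_2\}$, $r_1>0$, with residue $c$. Then $c/x$ is the orthogonal projection of $h$ onto the multiples of $1/x$, and for $0<\epsilon<1$,
$$
2\pi|c|^2\log\frac{r_2}{r_1}\leq\int_{\mathcal A}|h|^2\,dA,\qquad
\int_{r_1/\epsilon<|x|<\epsilon r_2}\Big|h-\frac cx\Big|^2dA\leq\epsilon^2\int_{\mathcal A}|h|^2\,dA.
$$
\end{lm}

\begin{proof}
The functions $x^{j-1}$ are orthogonal on every annulus centered at $0$. For $j\neq0$, a dilation shows that the integral of $|x|^{2j-2}$ over the smaller annulus is at most $\epsilon^{2|j|}$ times its integral over $\mathcal A$.
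\end{proof}

The next lemma is the easy half of Theorem \ref{Main2}.

\begin{lm}\label{Easy}
If $\Omega$ is as in Theorem \ref{Main2}, then $\TT$ contains the compact operators, and $k_z\to0$ weakly as $z\to\partial\Omega$.
\end{lm}

\begin{proof}
The operator $K_z\otimes K_z$ is a norm limit of Toeplitz operators whose symbols are normalized indicators of small balls about $z$. A trace class operator annihilating all $K_z\otimes K_z$ has zero Berezin transform and so is zero. The first claim follows from the Hahn--Banach theorem.

If $\zeta\in\partial\Omega$, then $|F_j(\zeta)|=1$ for some $j$. The polynomial $g=\ip{F_j}{F_j(\zeta)}$ satisfies $g(\zeta)=1$ and $|g|<1$ on $\Omega$. For $f\in A^2$ we have $|g(z)|^l|\ip{f}{k_z}|\leq\|g^lf\|$. Let $z\to\zeta$ and then $l\to\infty$.
\end{proof}

\section{A Noncompact Product with Vanishing Berezin Transform}\label{Product}

Let $\Omega$ be the domain of Theorem \ref{Main1}. Its defining function is plurisubharmonic and has positive radial derivative off the origin. Thus $\Omega$ is a bounded, complete circular, pseudoconvex domain with smooth real analytic boundary. Write its points as $(x,y,w)$ with $w\in\C^{n-2}$, and put
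$$
q:=x^3-y^3,\qquad\delta:=1-|q|^2-|w|^2,\qquad\omega:=e^{2\pi i/3}.
$$
The pair $(q,w)$ ranges over the unit ball $\B$ of $\C^{n-1}$. The fiber $X_{q,w}$ is the part of the curve $y^3=x^3-q$ on which $|xy|^4<\delta$, and
\begin{equation}\label{Fubini}
\int_\Omega|f|^2\,dv=\frac19\int_\B\int_{X_{q,w}}\Big|\frac f{y^2}\Big|^2dA(x)\,dv(q,w).
\end{equation}
Over $|x|>2|q|^{1/3}$ the curve has three sheets $y_j=\omega^jx(1-q/x^3)^{1/3}$, on which $\frac78<|y/x|^3<\frac98$. On the set
$$
\mathcal N:=\left\{2|q|^{1/3}<|x|<\tfrac12\delta^{1/8}\right\}
$$
we have $|xy|^4<\delta/2$. So $\mathcal N\subset\Omega$, and each nonempty fiber of $\mathcal N$ consists of three annuli.

Let $Q$ be the orthogonal projection of $L^2(\Omega)$ onto the functions that vanish off $\mathcal N$ and have the form $c_j(q,w)y^2/x$ on the $j$th sheet of $\mathcal N$. If $f\in A^2$, Lemma \ref{Annulus} shows that the coefficient $c_j$ of $Qf$ is the residue of $f/y_j^2$.

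Our symbols will be the real and imaginary parts of
$$
a:=\frac{\overline xy}{|xy|}1_E,\qquad E:=\left\{|q|^2<\delta<\delta_0,\ \ \delta^{3/20}<|x|<\delta^{1/7}\right\}.
$$
Here $\delta_0$ is so small that $2\delta_0^{1/60}<1$, which gives $E\subset\mathcal N$, and that dilating $(x,y)$ by the factor $\tau=(3/2)^{1/6}$ carries $E$ into $\Omega$. The latter is possible because the dilation increases $|q|^2$ by less than $\delta/2$, while $|xy|^4\lesssim\delta^{8/7}$ on $E$.

Let $H_{d,\alpha}$ be the space of products of $w^\alpha$ with homogeneous polynomials of degree $d$ in $(x,y)$. These spaces are the eigenspaces in $A^2$ of the torus that rotates $(x,y)$ jointly and each $w_l$ separately, and their orthogonal sum is $A^2$. Both $E$ and $a$ are invariant under this torus. The dilation gives
\begin{equation}\label{Tail}
\norm{1_Ef}\leq\tau^{-d}\norm f,\qquad f\in H_{d,\alpha}.
\end{equation}

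\begin{lm}\label{Norms}
Fix an integer $\beta\geq0$. Put $g=q^\beta w^\alpha$, $\nu=|\alpha|+n-2$ and $m_{\beta,\alpha}=\int_\B|g|^2\,dv$. For large $\nu$, with constants independent of $\alpha$,
\begin{itemize}
\item[(i)] $\norm g^2\lesssim\nu^{1/3}m_{\beta,\alpha}$ and $m_{\beta+1,\alpha}\approx m_{\beta,\alpha}/\nu$;
\item[(ii)] $\norm{(I-Q)xg}^2+\norm{(I-Q)yg}^2\lesssim m_{\beta,\alpha}$;
\item[(iii)] $\norm{xg}^2=\norm{yg}^2\approx\int_E|xy||g|^2\,dv\approx m_{\beta,\alpha}\log\nu$.
\end{itemize}
\end{lm}

\begin{proof}
Let $\mathbb E$ be the mean for the probability measure $|g|^2dv/m_{\beta,\alpha}$ on $\B$. The pair $(X,Y)=(|q|^2,\delta)$ has density proportional to $X^\beta(1-X-Y)^{\nu-1}$. Hence $\mathbb E|q|^{2s}\approx\nu^{-s}$ for fixed $s>-1$, and the set $\{|q|^2<1/\nu<\delta<2/\nu\}$ has measure $\gtrsim1$. Since $\int_\C|x^3-q|^{-4/3}dA(x)=C|q|^{-2/3}$, part (i) follows from \eqref{Fubini}.

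For (ii) we bound the inner integral in \eqref{Fubini} by $C|g|^2$. The integral of $|x/y^2|^2$ over $|x|\leq2|q|^{1/3}$ is finite, and by scaling it does not depend on $q$. On the rest of $X_{q,w}\setminus\mathcal N$ we have $|x|\approx|y|\approx\delta^{1/8}$, so this part contributes $O(1)$. On the annuli, $|x/y_j^2-\omega^{-2j}/x|\lesssim|q||x|^{-4}$, which again contributes $O(1)$. The same applies to $y/y_j^2$, whose residue is $\omega^{-j}$.

The equality in (iii) comes from the symmetry exchanging $x$ and $y$. We have $\norm{Qxg}^2\lesssim m_{\beta,\alpha}\mathbb E\log(1/|q|)\lesssim m_{\beta,\alpha}\log\nu$ by Jensen's inequality, and (ii) gives the same bound for $\norm{xg}^2$. Integrating over $\{|q|^2<1/\nu<\delta<2/\nu\}$ gives $\int_E|xy||g|^2\gtrsim m_{\beta,\alpha}\log\nu$. Finally, $\int_E|xy||g|^2\leq\norm{xg}\norm{yg}$.
\end{proof}

Let $e_{\beta,\alpha}$, $e'_{\beta,\alpha}$ and $h_{\beta,\alpha}$ be the functions $xg$, $yg$ and $g$ divided by their norms. They form an orthonormal family, by the torus action and the symmetry $y\mapsto\omega y$. Let $V$ be the closed span of all $e_{\beta,\alpha}$ and $e'_{\beta,\alpha}$, and let $P_V$ be the projection onto $V$.

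\begin{prop}\label{Reduce}
The operator $M_{1_E}(I-P_V):A^2\to L^2$ is compact.
\end{prop}

\begin{proof}
Lemma \ref{Annulus} with $\epsilon=2\delta^{1/60}$ gives
$$
\norm{1_E(I-Q)f}^2\leq4\int_{\mathcal N}\delta^{1/30}|f|^2\,dv,\qquad f\in A^2.
$$
The function $\delta1_{\mathcal N}$ tends to zero at $\partial\Omega$, so $M_{1_E}(I-Q)$ is compact on $A^2$.

The operator in the statement maps the finite dimensional spaces $H_{d,\alpha}$ to mutually orthogonal subspaces. In view of \eqref{Tail} and the previous paragraph, it is enough to fix $d$ and show that $\norm{Qf}\to0$ as $|\alpha|\to\infty$, uniformly for unit vectors $f\in H_{d,\alpha}$ orthogonal to $V$.

The space $H_{d,\alpha}$ is spanned by the functions $x^ky^lq^\gamma w^\alpha$ with $l\leq2$ and $k+l+3\gamma=d$. After division by $y_j^2$ such a function becomes
$$
\omega^{j(l-2)}x^{k+l-2}(1-q/x^3)^{(l-2)/3}q^\gamma w^\alpha.
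$$
Its residue vanishes unless $l\leq1$ and $d=3\beta+1$ for some $\beta$. In that case the residue is $C\omega^{j(l-2)}q^\beta w^\alpha$, the same as for $Cxg$ when $l=0$ and for $Cyg$ when $l=1$. Hence $Qf=Qf'$ for some $f'\in V\cap H_{d,\alpha}$. By Lemma \ref{Norms}, $\norm{f'-Qf'}=o(\norm{f'})$, and so $\norm{f'}\leq2$ for large $|\alpha|$. Since $f\perp f'$,
$$
\norm{Qf}^2=\ip{f}{Qf'}=\ip{f}{Qf'-f'}\to0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
By Proposition \ref{Reduce}, $T_a$ differs from $W:=P_VT_aP_V$ by a compact operator. Under $y\mapsto\omega y$ the functions $e_{\beta,\alpha}$, $e'_{\beta,\alpha}$ and $a$ are multiplied by $1$, $\omega$ and $\omega$. As $W$ preserves each $H_{d,\alpha}$, it follows that
$$
We_{\beta,\alpha}=\lambda_{\beta,\alpha}e'_{\beta,\alpha},\qquad We'_{\beta,\alpha}=0,\qquad
\lambda_{\beta,\alpha}=\frac1{\norm{xg}^2}\int_E|xy||g|^2\,dv.
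$$
In particular $W^2=0$. With $u=\re a$ and $v=\im a$, the operator $4iT_uT_v$ is therefore a compact perturbation of
$$
(W+W^*)(W-W^*)=\sum_{\beta\geq0}S_\beta,\qquad
S_\beta:=\sum_\alpha\lambda_{\beta,\alpha}^2\left(e_{\beta,\alpha}\otimes e_{\beta,\alpha}-e'_{\beta,\alpha}\otimes e'_{\beta,\alpha}\right).
$$
The series in $\beta$ converges in norm by \eqref{Tail}. Its sum is not compact, since $\lambda_{0,\alpha}\gtrsim1$ for large $|\alpha|$ by Lemma \ref{Norms}(iii).

It remains to see that $B(S_\beta)$ vanishes at the boundary for each $\beta$. Everywhere in $\Omega$,
$$
\left||x|^2-|y|^2\right|\leq\left||x|^3-|y|^3\right|^{2/3}\leq|q|^{2/3}\leq\nu^{-1/3}(1+\nu|q|^2).
$$
For large $\nu$, Lemma \ref{Norms} turns this into
$$
\left||e_{\beta,\alpha}|^2-|e'_{\beta,\alpha}|^2\right|
\lesssim\frac{(1+\nu|q|^2)|g|^2}{\nu^{1/3}m_{\beta,\alpha}\log\nu}
\lesssim\frac{|h_{\beta,\alpha}|^2+|h_{\beta+1,\alpha}|^2}{\log\nu}.
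$$
Now $\sum_{\beta,\alpha}|h_{\beta,\alpha}(z)|^2\leq\norm{K_z}^2$. So the terms of $S_\beta$ with $\nu\geq\nu_0$ contribute at most $C/\log\nu_0$ to $|B(S_\beta)(z)|$, at every point $z$. The other terms form an operator of finite rank, whose Berezin transform vanishes at the boundary by Lemma \ref{Easy}. Let $\nu_0\to\infty$.
\end{proof}

\section{Characterization of the Essential Norm for Sums of Squares}\label{Essential}

Let $\Omega$ be as in Theorem \ref{Main2}. It is pseudoconvex, and $F=(F_1,\ldots,F_m)$ maps it properly into a product of balls $\X$. On a ball, let $\varphi_a$ be the M\"obius involution exchanging $0$ and $a$. Give $\X$ the metric $\beta(a,b)=\max_j\tanh^{-1}|\varphi_{a_j}(b_j)|$, and set
$$
\Omega(a,r):=\{z\in\Omega:\beta(F(z),a)<r\},\qquad a\in\X.
$$
These sets are relatively compact in $\Omega$. They can contain long annuli like those of Section \ref{Product}, and the following bound takes the place of pointwise kernel estimates on them. Its proof is a Bernstein--Walsh approximation argument.

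\begin{lm}\label{Mass}
For every $r>0$ we have $\displaystyle\sup_{a\in\X}\int_{\Omega(a,r)}\norm{K_z}^2dv(z)<\infty$.
\end{lm}

\begin{proof}
Choose an integer $p$ with $m(\tanh r)^{2p}<\frac14$ and put $\varrho=\sum_j|\varphi_{a_j}\circ F_j|^{2p}$. Then $\varrho<\frac14$ on $\Omega(a,r)$, and $\Omega\cap\{\varrho\leq\frac34\}$ is compact. We can write $\varrho=|G/g|^2$, where $g=\prod_j(1-\ip{F_j}{a_j})^p$ has no zeros in $\Omega$ and $G$ is a vector of polynomials. The degrees of $g$ and $G$ are at most a number $d$ independent of $a$. The function $\psi=\log(|g|^2+|G|^2)$ is plurisubharmonic on $\C^n$, and $i\partial\varrho\wedge\db\varrho\leq4\,i\partial\db\psi$ on $\Omega\cap\{\varrho\leq1\}$.

Fix a smooth function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Let $f\in A^2$ be a unit vector and $l\geq1$, and extend $\chi(\varrho)fg^l$ by zero outside $\Omega$. Lemma \ref{Dbar}(i) on $\C^n$ gives $u$ such that $h=\chi(\varrho)fg^l-u$ is entire and
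$$
\int_{\C^n}|u|^2e^{-l\psi}dv\lesssim\int_{\Omega\cap\{\varrho\geq1/2\}}|f|^2(1+\varrho)^{-l}dv\leq(2/3)^l.
$$
Since $\int|h|^2e^{-l\psi}dv<\infty$, the function $h$ is a polynomial of degree at most $dl$. Moreover,
$$
\int_{\Omega(a,r)}|f-h/g^l|^2dv\leq(5/4)^l\int_{\C^n}|u|^2e^{-l\psi}dv\lesssim(5/6)^l.
$$
The restriction map $A^2\to L^2(\Omega(a,r))$ is thus a contraction which sends the unit ball to within $C(5/6)^{l/2}$ of a space of dimension at most $(dl+1)^n$. Its singular values of index greater than $(dl+1)^n$ are therefore at most $C(5/6)^{l/2}$. Hence the square of its Hilbert--Schmidt norm, which is the integral in the statement, is bounded independently of $a$.
\end{proof}

\begin{lm}\label{Commutator}
If $\chi$ is a bounded real Lipschitz function on $(\X,\beta)$, then $\norm{[P,M_{\chi\circ F}]}\lesssim\operatorname{Lip}(\chi)$.
\end{lm}

\begin{proof}
The function $\psi=-\frac1m\sum_j\log(1-|F_j|^2)$ satisfies $i\partial\psi\wedge\db\psi\leq i\partial\db\psi$, and $i\partial\db\psi$ is comparable to the pullback by $F$ of the invariant metric of $\X$. For $f\in A^2$, the function $(I-P)(f\,\chi\circ F)$ is the solution of least norm of $\db u=f\,\db(\chi\circ F)$. Lemma \ref{Dbar}(ii) gives $\norm{(I-P)M_{\chi\circ F}P}\lesssim\operatorname{Lip}(\chi)$. Up to sign, the commutator is the difference of this operator and its adjoint.
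\end{proof}

We also need the covering lemma of Su\'arez \cite[Lemma 3.1]{Sua}, which passes to products as in \cite{MW}. There is an integer $N_0$ such that, for every $\sigma>0$, the space $\X$ has a Borel partition $\{B_j\}$ into sets of uniformly bounded diameter whose $\sigma$-neighborhoods cover no point more than $N_0$ times. The formula below is modeled on the essential norm estimates in \cite{Sua,MW}. For the use of commutators with slowly varying functions, compare \cite{ST}.

\begin{thm}\label{EssNorm}
For $S\in\TT$, the essential norm of $S$ is
$$
\norm S_e=\sup_{r>0}\ \limsup_{a\to\partial\X}\big\|SPM_{1_{\Omega(a,r)}}\big\|.
$$
\end{thm}

\begin{proof}
Call the right side $\mathfrak b$. The projections $M_{1_{\Omega(a,r)}}$ tend strongly to zero as $a\to\partial\X$. So compact perturbations of $S$ do not change $\mathfrak b$, and $\mathfrak b\leq\norm S_e$.

For the converse fix $\epsilon>0$. Given $\sigma$, put
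$$
\theta_j=\left(1-\beta(\cdot,B_j)/\sigma\right)_+,\qquad\chi_j=\theta_j\Big(\sum_l\theta_l^2\Big)^{-1/2},\qquad M_j=M_{\chi_j\circ F}.
$$
Then $\sum\chi_j^2=1$, and every finite sum $\sum\pm\chi_j$ is bounded by $N_0$ and has Lipschitz constant $O(1/\sigma)$. Now $SP$ is a norm limit of polynomials in $P$ and multiplication operators. By Lemma \ref{Commutator} we can fix $\sigma$ so that $\norm{[SP,\sum\pm M_j]}\leq\epsilon$ for all such sums. Averaging over the signs gives $\sum_j\norm{[SP,M_j]f}^2\leq\epsilon^2\norm f^2$. For a unit vector $f\in A^2$ it follows that
$$
\norm{Sf}=\Big(\sum_j\norm{M_jSf}^2\Big)^{1/2}\leq\Big(\sum_j\norm{SPM_jf}^2\Big)^{1/2}+\epsilon.
$$
Each $\chi_j\circ F$ is supported in a set $\Omega(a^j,r)$ with $r$ fixed, and $a^j\to\partial\X$ by the bounded overlap. Hence $\norm{SPM_jf}\leq(\mathfrak b+\epsilon)\norm{M_jf}$ for all but finitely many $j$. For the exceptional $j$ we have $\norm{M_jf}\to0$ as $f\to0$ weakly. Thus $\limsup\norm{Sf}\leq\mathfrak b+2\epsilon$ along every weakly null sequence of unit vectors, and so $\norm S_e\leq\mathfrak b+2\epsilon$.
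\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Necessity follows from Lemma \ref{Easy}. For sufficiency, bound the operator norm by the Hilbert--Schmidt norm and use Lemma \ref{Mass}:
$$
\big\|SPM_{1_{\Omega(a,r)}}\big\|^2\leq\int_{\Omega(a,r)}\norm{SK_z}^2dv(z)\leq C(r)\sup_{z\in\Omega(a,r)}\norm{Sk_z}^2.
$$
The right side tends to zero as $a\to\partial\X$, and Theorem \ref{EssNorm} gives $\norm S_e=0$.
\end{proof}

\section{A Real Algebraic Domain with Holonomy}\label{Domain}

Let $U_1,\ldots,U_6\in SO(3)$ be the rotations by $\pm\arccos(-3/5)$ about the three coordinate axes. Lubotzky, Phillips and Sarnak \cite{LPS} proved that
\begin{equation}\label{Gap}
\Big\|\sum_{j=1}^6\pi(U_j)\Big\|\leq2\sqrt5
\end{equation}
when $\pi$ is the representation on the functions of mean zero in $L^2(S^2)$. This representation contains every nontrivial irreducible one. So \eqref{Gap} holds for every continuous unitary representation of $SO(3)$ without nonzero invariant vectors.

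In $\C^2$ consider
$$
q_0(\xi,\eta):=p(\xi)r(\eta),\qquad p(\xi):=\prod_{j=1}^6(\xi-j),\qquad r(\eta):=\eta(\eta-1).
$$
The zero set of $q_0$ consists of two \emph{horizontal} lines $\{\eta=l\}$, $l=0,1$, and six \emph{vertical} lines $\{\xi=j\}$. They meet in twelve \emph{nodes} $e=(j,l)$.

Choose $A_j\in SL_3(\C[\eta])$ with
$$
A_j(\eta)=I+O(\eta^4),\qquad A_j(\eta)=U_j+O((\eta-1)^4).
$$
To do so, write $U_j$ as a product of elementary matrices, and multiply their off-diagonal entries by a polynomial which is $O(\eta^4)$ at $0$ and $1+O((\eta-1)^4)$ at $1$. Choose also polynomials $L_j$ with $L_j(\xi)=\delta_{jk}+O((\xi-k)^4)$ for $1\leq j,k\leq6$, and define the Hermitian matrix
$$
H(\xi,\eta):=I+\sum_{j=1}^6|L_j(\xi)|^2\left(A_j(\eta)^*A_j(\eta)-I\right).
$$
Put $A_\Lambda=I$ if the line $\Lambda$ is horizontal, and $A_\Lambda=A_j$ if $\Lambda=\{\xi=j\}$. Then $H=A_\Lambda^*A_\Lambda$ on $\Lambda$. Thus $H$ is a flat metric along each line, and at a node $e=(j,l)$ the two flat frames differ by the rotation $V_e:=A_j(l)\in\{I,U_j\}$.

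We now place a copy of this picture at every small scale $\rho$. For $z=(\rho,x,y,s)\in\C\times\C\times\C\times\C^3$ with $\rho\neq0$, set
$$
\xi=\frac x\rho,\quad\eta=\frac y\rho,\quad\sigma=\varepsilon\rho^Ls,\qquad
q(z):=\rho^8q_0(\xi,\eta),\qquad\psi(z):=\ip{H(\xi,\eta)\sigma}{\sigma}.
$$
If the integer $L$ is large, then $q$ and $A_j(\eta)\sigma$ are holomorphic polynomials in $z$, and $\psi$ is a real polynomial, homogeneous of degree $2L+2$. Define
$$
\Phi(z):=|\rho|^2+|q|^2(1+|z|^2)+|z|^{2M}+\psi(z),
$$
$$
D:=\{z\in\C^6:\Phi(z)<1\},\qquad\Omega:=\{(z,w)\in\C^6\times\C^{n-6}:\Phi(z)+|w|^2<1\}.
$$

\begin{lm}\label{Psh}
One can fix $L$ large and $\varepsilon>0$ small so that the following holds for every integer $M>L+1$. On $\{|z|<2\}$ the function $\Phi$ is plurisubharmonic and
\begin{equation}\label{Lower}
\Phi-|\rho|^2\geq\tfrac12|q|^2+|z|^{2M}.
\end{equation}
Moreover $D\subset\{|z|<1\}$, and $\Omega$ is a smoothly bounded, complete circular, pseudoconvex domain.
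\end{lm}

\begin{proof}
The matrix $A_k^*A_k-I$ vanishes to fourth order at $\eta=0$ and $\eta=1$. Where $|\xi-j|<\frac13$, write $H=A_j^*A_j+\mathcal E$, so that
$$
\mathcal E=\sum_k\left(|L_k|^2-\delta_{jk}\right)(A_k^*A_k-I).
$$
Where $|\xi-j|>\frac14$ for all $j$ we have $|p|\gtrsim1$, and there we write $H=I+\mathcal E$. In both cases $\mathcal E$ and its derivatives of order at most two are $O(|q_0|^2(1+|\xi|+|\eta|)^C)$.

So near each point with $\rho\neq0$ and $|z|<2$, the function $\psi$ is the squared norm of a holomorphic map plus $\varepsilon^2|\rho|^{2L}\ip{\mathcal Es}{s}$. The last term and its second derivatives in $z$ are $O(\varepsilon^2|\rho|^{2L-C'}|q|^2)$, with $C'$ independent of $L$. Fix $L\geq C'$. Then, by continuity, on all of $\{|z|<2\}$,
$$
\psi\geq-C\varepsilon^2|q|^2,\qquad i\partial\db\psi\geq-C\varepsilon^2|q|^2\,i\partial\db|z|^2.
$$
The Levi form of $|q|^2(1+|z|^2)$ in a direction $X$ is
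$$
|dq(X)|^2+|qX+z\,dq(X)|^2\geq\frac{|q|^2|X|^2}{1+|z|^2}.
$$
For small $\varepsilon$ this gives plurisubharmonicity and \eqref{Lower}. It also follows that on this ball the radial derivative of $\Phi$ is at least $16|q|^2+(2L+2)\psi+2M|z|^{2M}\geq2M|z|^{2M}$. For $|z|\geq2$ we have $|\psi|\leq\frac12|z|^{2M}$, and so $\Phi>1$. Since $\Phi(e^{i\theta}z)=\Phi(z)$, the remaining assertions follow.
\end{proof}

Polynomials are dense in $A^2(\Omega)$ because $\Omega$ is complete circular. Also $\norm{K_z}\to\infty$ at $\partial\Omega$, as on every bounded hyperconvex domain \cite{Oh}. Hence the normalized kernels tend weakly to zero at the boundary.

Let $H_\nu:=A^2(D,(1-\Phi)^\nu dv)$. For $G\subset D$, let $T^\nu_G$ be the Toeplitz operator on $H_\nu$ with symbol $1_G$. If $\nu=|\alpha|+n-6$, then
\begin{equation}\label{Modes}
\int_{t_1<|w|^2/(1-\Phi)<t_2}|w^\alpha|^2dv(w)=c_\alpha(t_2^\nu-t_1^\nu)(1-\Phi)^\nu,\qquad0\leq t_1<t_2\leq1.
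\end{equation}
Consequently $A^2(\Omega)=\bigoplus_\alpha H_\nu w^\alpha$. If an operator acts on these summands as $S_\nu$, then its Berezin transform at $(z,w)$ is a convex combination of the numbers $B(S_\nu)(z)$, each computed in $H_\nu$.

\section{Failure of the Reproducing Kernel Thesis}\label{Ghost}

We fix $M$ large. Apart from $M>L+1$, all that is required is that $M/2$ exceed finitely many exponents occurring below, which depend only on $A_j$, $L_j$ and $L$. In Subsections \ref{Rescale} and \ref{Limit}, a parameter $R$ tends to infinity along a sequence, and $\nu=\nu(R)$ is an integer such that
$$
\mu_R:=\nu R^{-2M}\to\mu\in(0,\infty).
$$

\subsection{Rescaling}\label{Rescale}

Multiplying the weight of $H_\nu$ by the squared modulus of a holomorphic function without zeros gives a unitarily equivalent space, with the same Toeplitz operators and Berezin transforms. We therefore replace $(1-\Phi)^\nu$ by $c_RW$, where $c_R$ is a constant chosen below and
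$$
W:=\frac{(1-R^{-4})^\nu(1-\Phi)^\nu}{|1-R^{-2}\rho|^{2\nu}}
=\left(1-\Big|\frac{\rho-R^{-2}}{1-R^{-2}\rho}\Big|^2\right)^{\nu}\left(1-\frac{\Phi-|\rho|^2}{1-|\rho|^2}\right)^{\nu}.
$$
Put
$$
\Psi:=R^{2M}\left(|\rho-R^{-2}|^2+\Phi-|\rho|^2\right),\qquad\UU:=\{z\in D:\Psi(z)<(\log R)^2\}.
$$
The second expression for $W$ shows that
\begin{equation}\label{Weight}
W\leq e^{-c(\log R)^2}\ \text{ on }D\setminus\UU,\qquad W=(1+o(1))e^{-\mu_R\Psi}\ \text{ on }\UU.
\end{equation}

For each of the eight lines $\Lambda$, let $\UU_\Lambda$ be the part of $\UU$ where $(\xi,\eta)$ is strictly closer to $\Lambda$ than to the other lines. These disjoint sets cover $\UU$ up to a null set. On $\UU_\Lambda$ we use the variables $\zeta$ and $b$, where $\zeta=\xi$ for horizontal $\Lambda$, $\zeta=\eta$ for vertical $\Lambda$, and
$$
b=(b_1,b_2,b'):=R^M\left(\rho-R^{-2},\,q,\,A_\Lambda(\eta)\sigma\right)\in\C\times\C\times\C^3.
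$$
A $3\times3$ matrix will act on $b$ through $b'$. We write $\zeta_e$ for the $\zeta$ coordinate of a node $e$, and set
$$
d(\zeta):=\min_e|\zeta-\zeta_e|,\qquad Z_\Lambda:=\left\{\zeta:|\zeta|<R/\log R,\ d(\zeta)>R^{8-M/2}\log R\right\}.
$$

\begin{lm}\label{Charts}
Let $K\subset\C^5$ be bounded. For large $R$, the map $z\mapsto(\zeta,b)$ is injective on $\UU_\Lambda$, and:
\begin{itemize}
\item[(i)] on $\UU_\Lambda$ the distance from $(\xi,\eta)$ to $\Lambda$ is at most $R^{9-M/2}$, and
$$
|b|\leq2\log R,\quad|\zeta|\leq R\log R,\quad d(\zeta)\gtrsim|b_2|^{1/2}R^{8-M/2},\quad W\leq(1+o(1))e^{-\mu_R|b|^2};
$$
\item[(ii)] the image of $\UU_\Lambda$ contains $Z_\Lambda\times K$, and on this set $W=(1+o(1))e^{-\mu|b|^2}$.
\end{itemize}
\end{lm}

\begin{proof}
By \eqref{Lower}, on $\UU$ we have $|\rho-R^{-2}|+|q|\lesssim R^{-M}\log R$ and $|z|\leq R^{-1}(\log R)^{1/M}$. Hence
\begin{equation}\label{Sizes}
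|q_0|\approx|b_2|R^{16-M}\lesssim R^{17-M},\qquad|\xi|,|\eta|\leq R\log R.
\end{equation}
Let $d_1$ and $d_2$ be the distances from $\xi$ to the zeros of $p$ and from $\eta$ to the zeros of $r$. Then $d_1d_2\lesssim|q_0|$, and $d_1d_2\approx|q_0|$ if $d_1,d_2\leq1$. On $\UU_\Lambda$ the smaller of $d_1,d_2$ is the distance to $\Lambda$ and the larger is $d(\zeta)$. This gives the stated bounds for both.

Since $H$ and $A_\Lambda^{\pm1}$ are polynomials, \eqref{Sizes} implies $\norm{H-A_\Lambda^*A_\Lambda}\leq R^{C-M/2}$ and $\|A_\Lambda^{-1}\|\leq R^C$, with $C$ independent of $M$. So $\psi=(1+O(R^{-1}))|A_\Lambda\sigma|^2$, and
\begin{equation}\label{PsiChart}
\Psi=(1+O(R^{-1}))|b|^2+(R|z|)^{2M}.
\end{equation}
Together with \eqref{Weight} this proves (i).

Suppose that $\Lambda$ is horizontal; the vertical case is the same. The pair $(\zeta,b)$ determines $\rho$, $\xi$ and $q_0$. The equation $r(\eta)=q_0/p(\xi)$ has at most one solution near $\Lambda$, and $b'$ then determines $s$. This gives injectivity. If $(\zeta,b)\in Z_\Lambda\times K$, the equation does have a solution, at distance $O(R^{8-M/2})$ from $\Lambda$, which is less than $d(\zeta)$. The resulting point has $s=O(R^{C+2L-M})$ and $|z|=o(1/R)$. It satisfies \eqref{Sizes}, and hence \eqref{PsiChart}. So it lies in $\UU_\Lambda$ and $\Psi=|b|^2+o(1)$ there, which is (ii).
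\end{proof}

For a function $f$ on $D$, let $f_\Lambda(\zeta,b)$ be $f/\partial_\eta q_0$ if $\Lambda$ is horizontal and $f/\partial_\xi q_0$ if $\Lambda$ is vertical. Since $\det A_\Lambda=1$, the complex Jacobian of $z\mapsto(\zeta,b)$ is $\pm\varepsilon^3R^{5M}\rho^{3L+6}$ times the corresponding derivative of $q_0$. We can thus choose $c_R$, bounded by a power of $R$, so that
\begin{equation}\label{Change}
\int_{\UU_\Lambda}|f|^2c_RW\,dv=\frac{1+o(1)}{2\pi\log R}\iint|f_\Lambda|^2W\,dA(\zeta)\,dv(b)
\end{equation}
uniformly in $f$. The right side is an integral over the image of $\UU_\Lambda$.

\subsection{The Limit Space}\label{Limit}

Let $\FF$ be the Fock space of entire functions in $L^2(\C^5,e^{-\mu|b|^2}dv)$. For a tuple $\phi=(\phi_e)\in\FF^{12}$ indexed by the nodes, and for $e\in\Lambda$, put $\phi_{\Lambda,e}=\phi_e$ if $\Lambda$ is horizontal and $\phi_{\Lambda,e}=\phi_e\circ V_e^{-1}$ if $\Lambda$ is vertical. Define $\dv:\FF^{12}\to\FF^8$ by
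$$
(\dv\phi)_\Lambda:=\sum_{e\in\Lambda}\phi_{\Lambda,e}.
$$
Let $\HH$ be $\FF^{12}$ with the equivalent norm
$$
\norm\phi_\HH^2:=\ell\norm\phi^2+\norm{\dv\phi}^2,\qquad\ell:=M-16.
$$

For holomorphic $f$ and $e\in\Lambda$, let $\res_{\Lambda,e}f(b)$ be the residue of $f_\Lambda(\cdot,b)$ on the annulus $Z_\Lambda\cap\{|\zeta-\zeta_e|<\frac13\}$. For large $R$ it is a holomorphic function of $b$ on any given ball. For $f_R\in H_\nu$ we write $f_R\rightharpoonup\phi$ if the norms $\norm{f_R}$ are bounded and $\res_{\Lambda,e}f_R\to\phi_{\Lambda,e}$ locally uniformly, for all $\Lambda$ and $e\in\Lambda$.

\begin{lm}\label{Liminf}
Every bounded sequence $f_R\in H_\nu$ has a subsequence with $f_R\rightharpoonup\phi$ for some $\phi\in\HH$. If $f_R\rightharpoonup\phi$, then $\norm\phi_\HH\leq\liminf\norm{f_R}$.
\end{lm}

\begin{proof}
For each of the annuli just used, the logarithm of the ratio of the radii is $(\ell/2+o(1))\log R$. For the annulus $\{10<|\zeta|<R/\log R\}\subset Z_\Lambda$ it is $(1+o(1))\log R$, and by Cauchy's theorem the residue there is $\sum_{e\in\Lambda}\res_{\Lambda,e}f_R$. Lemmas \ref{Annulus} and \ref{Charts}(ii) and formula \eqref{Change} give, for every ball $K$,
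$$
\sum_\Lambda\int_K\Big(\frac\ell2\sum_{e\in\Lambda}|\res_{\Lambda,e}f_R|^2+\Big|\sum_{e\in\Lambda}\res_{\Lambda,e}f_R\Big|^2\Big)e^{-\mu|b|^2}dv\leq(1+o(1))\norm{f_R}^2.
$$
By Montel's theorem both claims follow, once we check that the two limits at a node $e=(j,l)$ are related by $V_e$.

Let $\Lambda$ and $\Lambda'$ be the horizontal and vertical lines through $e$. Fix $b$ with $b_2\neq0$, and let $\rho$, $q$, $\sigma$ be the values it determines on $\UU_\Lambda$. In the local coordinates $(p,r)$ at $e$, the curve $pr=q/\rho^8$ is an annulus, and with $\rho$ and $\sigma$ fixed it lies in $D$. On it the circles $|\xi-j|=1/R$ and $|\eta-l|=1/R$ are homologous with opposite orientations, and $d\xi/\partial_\eta q_0=-d\eta/\partial_\xi q_0$. Therefore
$$
\res_{\Lambda,e}f_R(b)=\frac1{2\pi i}\oint_{|\eta-l|=1/R}(f_R)_{\Lambda'}\big(\eta,A_j(\eta)b\big)\,d\eta.
$$
On this circle $A_j(\eta)=V_e+O(1/R)$. By \eqref{Change} and Cauchy's estimates, $(f_R)_{\Lambda'}$ and its gradient in $b$ are $O(R\sqrt{\log R})$ there, for bounded $b$. So the right side equals $\res_{\Lambda',e}f_R(V_eb)+O(R^{-1}\sqrt{\log R})$, as required.
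\end{proof}

Next we show that the bound in Lemma \ref{Liminf} is attained, by functions whose value at one given point is known exactly.

\begin{lm}\label{Recovery}
Let $z_R$ be any points of $D\setminus\{\rho=0\}$. There are numbers $\gamma_{e,R}$ and points $b_{e,R}\in\C^5$ with the following property. For every tuple $\phi$ of polynomials there are $f_R\in H_\nu$ such that
$$
f_R\rightharpoonup\phi,\qquad\norm{f_R}\to\norm\phi_\HH,\qquad f_R(z_R)=\sum_e\gamma_{e,R}\,\phi_e(b_{e,R}).
$$
\end{lm}

\begin{proof}
We write down an approximate solution and then correct it. Let $(\xi_R,\eta_R)$ be the value of $(\xi,\eta)$ at $z_R$. For $e=(j,l)$ let $Y_e=\{\xi=j\}\cup\{|\eta|\leq2\}$. Choose a smooth function $0\leq\theta_e\leq1$ on $\C^2$, with $|\nabla\theta_e|\leq C$, that drops from $1$ to $0$ as the distance to $Y_e$ crosses one of the intervals $[0.1,0.2]$ and $[0.4,0.5]$. For each $R$ we select the interval so that $\theta_e$ is constant within distance $0.1$ of $(\xi_R,\eta_R)$. On $D\setminus\{\rho=0\}$ define
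$$
N_e:=\frac{q_0}{(\xi-j)(\eta-l)},\qquad b_e:=R^M\left(\rho-R^{-2},\,q,\,V_e^{-1}A_j(\eta)\sigma\right),
$$
$$
\tilde f:=(R^2\rho)^{12}\sum_e\theta_eN_e\,\phi_e(b_e).
$$
The value $\tilde f(z_R)$ has the required form. The polynomial $N_e$ has degree six in $(\xi,\eta)$, and the gradient of $\theta_e$ in $z$ is $O(|\rho|^{-2})$. So $|\tilde f|$ and $|\rho|^{-4}|\db\tilde f|$ are bounded by a power of $R$. By \eqref{Weight}, the set $D\setminus\UU$ contributes $o(1)$ to their norms.

By Lemma \ref{Charts}(i), on $\UU_\Lambda$ we have
\begin{equation}\label{Ne}
(N_e)_\Lambda=\frac{1_{\{e\in\Lambda\}}+O(R^{9-M/2})}{\zeta-\zeta_e}.
\end{equation}
If $e\in\Lambda$, then $\theta_e=1$ on $\UU_\Lambda$. In this case $b_e=V_e^{-1}b$ for vertical $\Lambda$, and $b_e=b+O(R^{9-M/2}|b|)$ for horizontal $\Lambda$. If $e\notin\Lambda$, then $|\eta|\leq3$ on the part of $\UU_\Lambda$ where $\theta_e\neq0$, and so $|b_e|\lesssim|b|$ there. Since $|b|\leq2\log R$, we obtain
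\begin{equation}\label{Approx}
\tilde f_\Lambda=\sum_{e\in\Lambda}\frac{\phi_{\Lambda,e}(b)}{\zeta-\zeta_e}+O\Big(\frac1{R\,d(\zeta)}\Big).
\end{equation}
Integrate the squared modulus in $\zeta$ over the region allowed by Lemma \ref{Charts}(i). The result is at most
$$
2\pi\log R\,\Big(\frac\ell2\sum_{e\in\Lambda}|\phi_{\Lambda,e}(b)|^2+|(\dv\phi)_\Lambda(b)|^2\Big)
+C(1+|b|)^C\left(\log\log R+\big|\log|b_2|\big|\right),
$$
with $C$ depending on $\phi$. Integration in $b$ and \eqref{Change} give $\limsup\|\tilde f\|\leq\norm\phi_\HH$.

For the correction, put
$$
\Delta(z):=\frac{|x-\xi_R\rho|^2+|y-\eta_R\rho|^2}{1+|\xi_R|^2+|\eta_R|^2}.
$$
Then $\Delta\lesssim1$ on $D$. On the support of $\db\tilde f$ the point $(\xi,\eta)$ is at distance at least $0.1$ from $(\xi_R,\eta_R)$, so there $\Delta\gtrsim|\rho|^2/(1+|\xi|^2+|\eta|^2)\gtrsim|\rho|^4$. Within $\UU$, the support of $\nabla\theta_e$ meets $\UU_\Lambda$ only for vertical $\Lambda$ not containing $e$, and only where $2\leq|\eta|\leq3$. By \eqref{Ne}, $|\rho|^{-4}|(\db\tilde f)_\Lambda|\leq R^{22-M/2}$ on that set. Hence
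$$
\int_D|\db\tilde f|^2\Delta^{-2}c_RW\,dv\to0.
$$
Apply Lemma \ref{Dbar}(i) on the pseudoconvex domain $D\setminus\{\rho=0\}$, with the plurisubharmonic weight $|z|^2+2\log\Delta-\log W$. We get $u$ such that $f_R:=\tilde f-u$ is holomorphic and $\int|u|^2\Delta^{-2}c_RW\,dv\to0$. In particular $\norm u\to0$, and $f_R$ extends across $\{\rho=0\}$, being locally square integrable.

Near $z_R$ the function $u$ is holomorphic, while $\Delta^{-2}$ is not integrable. So $u(z_R)=0$. Lemma \ref{Annulus}, \eqref{Approx} and $\norm u\to0$ show that $\res_{\Lambda,e}f_R\to\phi_{\Lambda,e}$ in $L^2_{\mathrm{loc}}$, hence locally uniformly. Finally $\limsup\norm{f_R}\leq\norm\phi_\HH$, and Lemma \ref{Liminf} gives convergence of the norms.
\end{proof}

For $N\geq1$ let $\mathcal K_N:=\{b:|b|<3N,\ |b'|>N\}$. For large $R$ let $G(R,N)$ be the union over $\Lambda$ of the subsets $\{R^{1/3}<|\zeta|<R^{2/3},\ b\in\mathcal K_N\}$ of $\UU_\Lambda$. It is open and relatively compact in $D$. Let $\mathsf T_N$ be the operator on $\HH$ defined by
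$$
\ip{\mathsf T_N\phi}{\phi'}_\HH=\tfrac13\ip{1_{\mathcal K_N}\dv\phi}{\dv\phi'}.
$$

\begin{prop}\label{Convergence}
Fix $N$ and write $T_R=T^\nu_{G(R,N)}$.
\begin{itemize}
\item[(i)] If $g_R\rightharpoonup\kappa$ and $\varphi$ is continuous on $[0,1]$ with $\varphi(0)=0$, then
$$
\ip{\varphi(T_R)g_R}{g_R}\to\ip{\varphi(\mathsf T_N)\kappa}{\kappa}_\HH.
$$
\item[(ii)] If in addition each $g_R$ is a normalized reproducing kernel of $H_\nu$ at a point $z_R\notin\{\rho=0\}$, then every component of $(\ell+\dv^*\dv)\kappa$ is a multiple of a reproducing kernel of $\FF$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose $f_R\rightharpoonup\phi$. Apply Lemma \ref{Annulus} on $\{10<|\zeta|<R/\log R\}$ with $\epsilon=R^{-1/4}$. On $G(R,N)$ it allows us to replace $(f_R)_\Lambda$ by $(\dv\phi)_\Lambda/\zeta$, with an error whose norm tends to zero. The same holds for $g_R$, so
\begin{equation}\label{Forms}
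\ip{T_Rf_R}{g_R}\to\ip{\mathsf T_N\phi}{\kappa}_\HH.
\end{equation}
If also $\norm{f_R}\to\norm\phi_\HH$, then Lemma \ref{Liminf} applied to $f_R+tg_R$, $t\in\C$, gives
$$
\liminf2\re\,\overline t\ip{f_R}{g_R}\geq2\re\,\overline t\ip{\phi}{\kappa}_\HH-C|t|^2.
$$
Letting $t\to0$ along each ray, we find
\begin{equation}\label{Pairing}
\ip{f_R}{g_R}\to\ip{\phi}{\kappa}_\HH.
\end{equation}

Suppose that $T_Rg_R\rightharpoonup\kappa'$ along a subsequence. Test against the functions of Lemma \ref{Recovery}, and use \eqref{Forms} and \eqref{Pairing}. This gives $\ip{\phi}{\kappa'}_\HH=\ip{\phi}{\mathsf T_N\kappa}_\HH$ for all polynomial tuples $\phi$, which are dense. Hence $T_Rg_R\rightharpoonup\mathsf T_N\kappa$, and by induction the same holds for all powers. Now \eqref{Forms} proves (i) for $\varphi(t)=t^k$, $k\geq1$, and the Weierstrass theorem gives the general case.

For (ii), let $\chi=(\ell+\dv^*\dv)\kappa$, so that $\ip{\phi}{\kappa}_\HH=\sum_e\ip{\phi_e}{\chi_e}$. By \eqref{Pairing} and Lemma \ref{Recovery}, for every polynomial $h$,
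$$
\ip{h}{\chi_e}=\lim\gamma'_Rh(b_{e,R}),\qquad\gamma'_R:=\gamma_{e,R}/\norm{K_{z_R}}.
$$
The choice $h=1$ shows that $\gamma'_R$ converges. If a subsequence of $b_{e,R}$ converges, then $\chi_e$ is a multiple of the kernel at its limit. Otherwise some coordinate of $b_{e,R}$ tends to infinity along a subsequence. The limit above remains finite when $h$ is multiplied by that coordinate, so $\ip{h}{\chi_e}=0$ for all $h$, and $\chi_e=0$.
\end{proof}

\subsection{The Spectral Gap}

The group $SO(3)$ acts unitarily by $\pi(U)h=h\circ U^{-1}$. Let $P_0$ be the averaging projection, applied to each component of a tuple. It commutes with $\dv$ and with multiplication by $1_{\mathcal K_N}$. So it is an orthogonal projection in $\HH$, and it commutes with $\mathsf T_N$. Set
$$
d_0:=4+\sqrt{10+2\sqrt5}<8,\qquad\lambda_0:=\frac{d_0}{3(\ell+d_0)}<\lambda_1:=\frac8{3(\ell+8)}.
$$

\begin{lm}\label{Model}
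The operators $\mathsf T_N$ have the following properties.
\begin{itemize}
\item[(i)] $\mathsf T_N\leq\lambda_0$ on $\ker P_0$.
\item[(ii)] For fixed $\mu$, $\liminf_{N\to\infty}\norm{\mathsf T_N}\geq\lambda_1$.
\item[(iii)] Let $\mu$ range over a compact set $J\subset(0,\infty)$. There are numbers $\epsilon_N\to0$ such that $\ip{\mathsf T_NP_0\kappa}{P_0\kappa}_\HH\leq\epsilon_N$ whenever $\norm\kappa_\HH\leq1$ and $\kappa$ satisfies the conclusion of Proposition \ref{Convergence}(ii).
\end{itemize}
\end{lm}

\begin{proof}
(i) Write an element of $\FF^8$ as $(g,h)$, with $g=(g_0,g_1)$ on the horizontal lines and $h=(h_1,\ldots,h_6)$ on the vertical ones. Then
$$
\norm{\dv^*(g,h)}^2=6\norm g^2+2\norm h^2+2\re\sum_j\ip{g_0+\pi(U_j)g_1}{h_j}.
$$
On $\ker P_0$, \eqref{Gap} gives $\sum_j\norm{g_0+\pi(U_j)g_1}^2\leq(6+2\sqrt5)\norm g^2$. The symmetric $2\times2$ matrix with diagonal entries $6$, $2$ and off-diagonal entries $(6+2\sqrt5)^{1/2}$ has norm $d_0$. So $\norm{\dv\phi}^2\leq d_0\norm\phi^2$ on $\ker P_0$, which implies (i).

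(ii) Let every $\phi_e$ be the invariant polynomial $(b'\cdot b')^k$, where the dot is the bilinear product and $k=\lfloor2\mu N^2\rfloor$. Then $\norm{\dv\phi}^2=(2\cdot36+6\cdot4)\norm{\phi_e}^2=8\norm\phi^2$. For the probability measure proportional to $|\phi_e|^2e^{-\mu|b|^2}dv$, the variable $\mu|b'|^2$ has the gamma distribution of parameter $2k+3$, and the distribution of $(b_1,b_2)$ does not depend on $N$. So $|b'|/N\to2$ in probability, and the measure of $\mathcal K_N$ tends to $1$. Hence $\ip{\mathsf T_N\phi}{\phi}_\HH/\norm\phi_\HH^2\to\lambda_1$.

(iii) The tuple $\chi=(\ell+\dv^*\dv)\kappa$ has bounded norm. On invariant functions $\dv$ acts as a fixed scalar matrix. So the components of $\dv P_0\kappa$ are fixed linear combinations of the functions $P_0\chi_e$. It therefore suffices to show that $\norm{1_{\mathcal K_N}P_0\mathsf k_a}\to0$, uniformly over the normalized kernels $\mathsf k_a$ of $\FF$ and over $\mu\in J$.

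If $|a'|\leq N/2$, this norm is at most $\norm{1_{\mathcal K_N}\mathsf k_a}$, which tends to zero because $|\mathsf k_a(b)|^2e^{-\mu|b|^2}$ is a Gaussian centered at $a$. If $|a'|>N/2$, we use
$$
\norm{P_0\mathsf k_a}^2\leq\int_{SO(3)}|\ip{\pi(U)\mathsf k_a}{\mathsf k_a}|\,dU=\int_{SO(3)}e^{-\mu|Ua'-a'|^2/2}\,dU.
$$
One of the real vectors $\re a'$ and $\im a'$ has length at least $N/4$. Its image under $U$ is uniformly distributed on a sphere, so the integral is $O(N^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
Put $\varphi(t)=(t-\lambda_0)_+$ and $c(\mu)=4(e^{-\mu}-e^{-2\mu})$. Then $0\leq c\leq1$, $c(\log2)=1$ and $c(\mu)\lesssim\min(\mu,1/\mu)$. The set $J=\{c\geq\lambda_0\}$ is compact in $(0,\infty)$. Define
$$
S(\nu,R,N):=\varphi\left(c(\nu R^{-2M})\,T^\nu_{G(R,N)}\right),
$$
which is zero unless $\nu R^{-2M}\in J$. We claim that
\begin{equation}\label{Invisible}
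\limsup_{R\to\infty}\ \sup_\nu\ \sup_{z\in D}B\big(S(\nu,R,N)\big)(z)\leq\epsilon_N.
\end{equation}
Take sequences $R$, $\nu$, $z_R$ along which the upper limit is attained. By continuity we may assume $z_R\notin\{\rho=0\}$. Passing to a subsequence, we may also assume that $\mu_R\to\mu\in J$ and $k_{z_R}\rightharpoonup\kappa$, where $\norm\kappa_\HH\leq1$. By Proposition \ref{Convergence}(i) the limit is $\ip{\varphi(c(\mu)\mathsf T_N)\kappa}{\kappa}_\HH$. Lemma \ref{Model}(i) gives $\varphi(c(\mu)\mathsf T_N)\leq P_0\mathsf T_NP_0$. Now \eqref{Invisible} follows from Proposition \ref{Convergence}(ii) and Lemma \ref{Model}(iii).

On the other hand, take $\nu=\lfloor R^{2M}\log2\rfloor$. Lemma \ref{Recovery} and \eqref{Forms} give $\liminf_R\|T^\nu_{G(R,N)}\|\geq\norm{\mathsf T_N}$. By Lemma \ref{Model}(ii), for all $N$ beyond some $N_1$,
\begin{equation}\label{Large}
\liminf_{R\to\infty}\norm{S(\lfloor R^{2M}\log2\rfloor,R,N)}>\frac{\lambda_1-\lambda_0}2.
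\end{equation}

For $N>N_1$ choose $R_N$ so large that the supremum in \eqref{Invisible} is at most $\epsilon_N+1/N$, that the norm in \eqref{Large} exceeds $(\lambda_1-\lambda_0)/2$, and that the numbers $t_N=R_N^{2M}$ satisfy $t_{N+1}\geq2^Nt_N$. Let $E$ be the disjoint union
$$
E:=\bigcup_{N>N_1}\left\{(z,w):z\in G(R_N,N),\ \ e^{-2/t_N}<\frac{|w|^2}{1-\Phi(z)}<e^{-1/t_N}\right\},
$$
and let $S:=\varphi(4T_{1_E})$. This is a positive element of $\TT$. By \eqref{Modes}, it acts on the summand $H_\nu w^\alpha$ as
$$
S_\nu=\varphi\Big(\sum_{N>N_1}c(\nu/t_N)\,T^\nu_{G(R_N,N)}\Big).
$$
The series converges in norm and its terms are compact, so each $S_\nu$ is compact.

Let $N(\nu)$ minimize $|\log(\nu/t_N)|$. As $\nu\to\infty$ we have $N(\nu)\to\infty$, and the sum of the norms of all the other terms tends to zero. Therefore
$$
\norm{S_\nu-S(\nu,R_{N(\nu)},N(\nu))}\to0.
$$
It follows that $\limsup\norm{S_\nu}>0$, so $S$ is not compact. It also follows that $\sup_DB(S_\nu)\to0$.

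Given $\epsilon>0$, we can thus write $S$ as the sum of a compact operator, supported on finitely many summands, and an operator whose Berezin transform is at most $\epsilon$ throughout $\Omega$. Hence $B(S)$ vanishes at $\partial\Omega$. Since $S\geq0$, so does $\norm{Sk_{(z,w)}}$. The operator $S/4=(T_{1_E}-\lambda_0/4)_+$ has the form stated in the theorem.
\end{proof}

\section{Concluding Remarks}

Theorems \ref{Main1} and \ref{Main3} exhibit different obstructions. On the ball, $B(S)\to0$ implies $\norm{Sk_z}\to0$ for $S\in\TT$, and this in turn implies compactness. On the domain of Theorem \ref{Main1} the second implication survives, by Theorem \ref{Main2}, so it is the first that fails. On the domain of Theorem \ref{Main3} the second one fails: part of the essential spectrum of a single Toeplitz operator is not seen by the reproducing kernels near the boundary.

Two questions are not settled here. Neither of our noncompact operators is given as a single Toeplitz operator, and we do not know whether $B(T_a)\to0$ forces $T_a$ to be compact for every $a\in L^\infty$ on a domain of finite type. For $a\geq0$ it does on the domains of Theorem \ref{Main2}. We also do not know the least dimension in which the phenomenon of Theorem \ref{Main3} occurs.

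\end{document}
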